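# Dual-Rail MaxSAT Resolution and Sherali–Adams — an Exact Correspondence

Claude

*Autonomous unpublished manuscript*

## Abstract

Dual-rail MaxSAT resolution refutes a CNF formula by giving each literal a variable of its own and proving a lower bound on the cost of the resulting MaxSAT instance. The system has three versions: the initial weights are equal to 1, or written in unary, or written in binary. All three are known to be simulated by circular resolution, and hence by Sherali–Adams. The converse has remained open.

We prove that the binary version is polynomially equivalent to Sherali–Adams, and the unary version to Sherali–Adams with unary coefficients. The main step is to show that MaxSAT resolution, which has no weakening rule, can split a clause with the help of other clauses that are afterwards restored.

We also show that the three versions form a strict hierarchy, that the unary version does not simulate resolution, and that cutting planes does not simulate even the version with unit weights.

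## 1 Introduction

This paper determines the strength of the dual-rail approach to proving unsatisfiability. In this approach a variable $x$ is replaced by two variables, saying that $x$ is true and that $x$ is false. Both may be off, so assignments to the new variables describe partial assignments to the old ones. Hard clauses require that no clause of the formula is made false, and soft clauses charge for each undefined variable. The formula is unsatisfiable iff some variable must stay undefined. A refutation proves this by MaxSAT resolution.

The approach is due to Ignatiev et al. (2017), who obtained short refutations of the pigeonhole principle. Bonet et al. (2018; 2021) studied it as a proof system, in three versions. We denote by $\mathrm{DR}_1$ the *original* version, with unit weights, by $\mathrm{DR}_u$ the *multiple* version, with unary weights, and by $\mathrm{DR}_b$ the *weighted* version, with binary weights. They showed that $\mathrm{DR}_b$ simulates resolution, and that $\mathrm{DR}_1$ does not simulate cutting planes. Bonet and Levy (2020) simulated the dual-rail system by circular resolution, which is equivalent to Sherali–Adams (Atserias and Lauria 2019). To our knowledge the converse simulation has been open, as have the relations between the three versions and the question whether cutting planes simulates them.

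The dual-rail system appears to lack two things that circular resolution has. It cannot *split* a clause $C$ into $C\vee x$ and $C\vee\neg x$, and it cannot use a clause before deriving it. We show that both can be simulated. The encoding always yields a known number of empty clauses. If their derivation is postponed, the unit clauses that would produce them form a reserve, from which any clause can be borrowed and later returned. This leads to the following results.

1. $\mathrm{DR}_b$ is polynomially equivalent to Sherali–Adams, and $\mathrm{DR}_u$ to unary Sherali–Adams (Theorem 4.3). Hence $\mathrm{DR}_u$ simulates neither resolution nor $\mathrm{DR}_b$.
2. $\mathrm{DR}_1$ is exponentially weaker than $\mathrm{DR}_u$ (Theorem 4.6).
3. Cutting planes does not simulate $\mathrm{DR}_1$ (Theorem 4.8).

The paper has two main parts. Section 3 deals with MaxSAT resolution in general, and shows how to split and borrow clauses. Section 4 applies this to the dual-rail encoding; we first prove the equivalences, then the separations. Related work is discussed in Section 5.

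## 2 Preliminaries

A clause is a set of literals without a complementary pair. The empty clause is denoted by $\Box$. We assume that the formulae to be refuted do not contain $\Box$. The *primal graph* of a set of clauses has its variables as vertices, two of them being adjacent if they occur in a common clause. A proof system *simulates* another one if it does so by a polynomial time translation of proofs.

A **sum** is a formal combination $\sum w_C\,C$ of clauses with non-negative integer weights. Its *value* under an assignment is the total weight of the falsified clauses. We write $\|f\|$ for the total weight of a sum $f$.

A MaxSAT derivation transforms a sum of *soft* clauses in the presence of a set of *hard* clauses. A step of weight $w$ is of one of two kinds.

- *Extraction* adds $w\,D$ to the sum, for a hard clause $D$.
- *MaxSAT resolution* (Bonet et al. 2007; Larrosa et al. 2008) applies to clauses $x\vee A$ and $\neg x\vee B$ such that $A\vee B$ is not a tautology. List $A\setminus B$ as $a_1,\dots,a_k$ and $B\setminus A$ as $b_1,\dots,b_l$, in any order. The step removes weight $w$ from both premises and adds weight $w$ to each of
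$$
\begin{array}{ll}
A\vee B,\\
x\vee A\vee b_1\vee\dots\vee b_{j-1}\vee\neg b_j & (1\le j\le l),\\
\neg x\vee B\vee a_1\vee\dots\vee a_{j-1}\vee\neg a_j & (1\le j\le k).
\end{array}
$$

Both steps preserve the value of the sum under every assignment that satisfies the hard clauses.[^1]

[^1]: A step with a hard premise is an extraction followed by a resolution step. Some presentations omit the conclusions subsumed by the hard premise. This does not affect our results: our derivations resolve only soft clauses, and in the opposite arguments the omitted clauses can be kept. The hard clauses of the dual-rail encoding are all negative, so they cannot be resolved with each other.

*Definition 2.1*
Let $F$ be a CNF formula. For each variable $x$ of $F$ introduce variables $p_x,n_x$. For a clause $D$ let $D^{dr}$ be $D$ with each literal $x$ replaced by $\neg n_x$ and each literal $\neg x$ by $\neg p_x$. The set $H(F)$ of hard clauses consists of $D^{dr}$ for $D\in F$, and of $\neg p_x\vee\neg n_x$ for each $x$.

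A **dual-rail refutation** of $F$ starts from a sum $\sum_x w_x(p_x+n_x)$, with all $w_x\ge1$, and derives a sum in which $\Box$ has weight at least $\sum_x w_x+1$. In $\mathrm{DR}_b$ all weights are written in binary, and in $\mathrm{DR}_u$ in unary. $\mathrm{DR}_1$ is $\mathrm{DR}_u$ with all $w_x=1$.

Obviously $\mathrm{DR}_b$ simulates $\mathrm{DR}_u$, which simulates $\mathrm{DR}_1$.

We use Sherali–Adams in a clausal form. For a clause $C$ and a variable $x$ not in $C$, the **split relation** $R(C,x)$ is the formal expression $C-(C\vee x)-(C\vee\neg x)$. We write $f\equiv g$ if $f-g$ is an integer combination of split relations. The sum of the absolute values of its coefficients is the *weight* of the combination. Repeated splitting shows that
$$
C\;\equiv\;(C\vee l_1\vee\dots\vee l_k)+\sum_{j=1}^{k}(C\vee l_1\vee\dots\vee l_{j-1}\vee\neg l_j). \tag{1}
$$

*Definition 2.2*
A **Sherali–Adams refutation** of $F$ is an identity of formal combinations of clauses
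$$
\sum_{D\in F}\alpha_D\,D\;=\;m\,\Box+\sum_E\beta_E\,E+\sum_{C,x}\gamma_{C,x}\,R(C,x) \tag{2}
$$
with integer coefficients, where $\alpha_D,\beta_E\ge0$ and $m\ge1$. The coefficients are written in binary in the system SA, and in unary in the system uSA.

This is the usual system with twin variables, in different notation. A clause corresponds to the monomial that equals 1 exactly when the clause is false, and $R(C,x)$ corresponds to a multiple of the axiom $1-x-\bar x$. Conversely, multilinearize a polynomial refutation and delete the monomials containing both $x$ and $\bar x$. Multiples of the clauses of $F$ can then be rewritten by (1), which gives an identity (2). Both translations are polynomial, for binary and for unary coefficients. SA is polynomially equivalent to circular resolution (Atserias and Lauria 2019, Theorem 7).

## 3 Splitting and Borrowing in MaxSAT Resolution

First we collect some short derivations. Next we use them to simulate splitting. Then we show that, given a large enough reserve of unit clauses, MaxSAT resolution can carry out any combination of split relations.

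In this section we fix a set $K$ of hard clauses whose primal graph is connected and has a vertex set $V$ with $|V|\ge3$. All clauses are over $V$. We write $f\vdash g$ if a sum $g+g'$, for some sum $g'$, can be derived from $f$. Notice that a derivation can be performed inside a larger sum, and that it can be multiplied by any $w$ without changing the number of steps. A **pair** on a variable $x$ is the sum $x+\neg x$.

### 3.1 Elementary Derivations

The following two derivations consist of one resolution step each:
$$
(C\vee a)+(C\vee\neg a)\;\vdash\;C, \tag{merge}
$$
$$
c+(\neg c\vee\neg d)\;\vdash\;\neg d+(c\vee d). \tag{exchange}
$$
An exchange is undone by another exchange. The inverse of a merge is not a rule, but it can be derived in the presence of a suitable clause. We call this clause a *catalyst*, as the derivation returns it unchanged.

*Lemma 3.1 (Catalysts)*
Let $a,b$ be literals on distinct variables, and let $A$ be a non-empty clause containing neither variable. Then, in $|A|+1$ steps,

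(i) $(a\vee A)+(\neg a\vee b)\;\vdash\;(a\vee A\vee b)+(a\vee A\vee\neg b)+(\neg a\vee b)$,

(ii) $a+(\neg a\vee b\vee A)\;\vdash\;(a\vee b)+(a\vee\neg b)+(\neg a\vee b\vee A)$.

*Proof*
Let $A=a_1\vee\dots\vee a_k$, and let $A_j$ be $a_1\vee\dots\vee a_{j-1}\vee\neg a_j$.

(i) Resolving the two clauses gives $A\vee b$, the clause $a\vee A\vee\neg b$, and the clauses $\neg a\vee b\vee A_j$ for $j=1,\dots,k$. Resolve $A\vee b$ with $\neg a\vee b\vee A_k$ on $a_k$. This gives $a\vee A\vee b$ and $\neg a\vee b\vee a_1\vee\dots\vee a_{k-1}$. Merging the latter with $\neg a\vee b\vee A_j$, for $j=k-1,\dots,1$, restores $\neg a\vee b$.

(ii) Resolve the two clauses, listing $b$ first. This gives $b\vee A$, the clause $a\vee\neg b$, and the clauses $a\vee b\vee A_j$. Resolve $b\vee A$ with $a\vee b\vee A_k$ on $a_k$. This gives $\neg a\vee b\vee A$ and $a\vee b\vee a_1\vee\dots\vee a_{k-1}$. Merging the latter with the remaining clauses $a\vee b\vee A_j$ gives $a\vee b$. □

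*Example 3.2*
Let us split $a\vee c$ on $b$, with the catalyst $\neg a\vee b$. The first step yields
$$(b\vee c)+(a\vee c\vee\neg b)+(\neg a\vee b\vee\neg c).$$
The second step resolves the first and the third clause on $c$, and replaces them by $(a\vee c\vee b)+(\neg a\vee b)$.

Catalysts can be obtained from pairs, along the edges of the primal graph.

*Lemma 3.3*
Let a hard clause contain literals $c,d$ on distinct variables. There is a clause $Y$ such that each of the sums
$$c+\neg c,\qquad c+Y+(\neg c\vee\neg d),\qquad Y+\neg d+(c\vee d)$$
can be derived from each of the others in $O(|V|)$ steps. Moreover $c+\neg c\vdash d+\neg d$, in $O(|V|)$ steps.

*Proof*
If the hard clause is $c\vee d$, let $Y=d$. Extraction and an exchange give $\neg c\vdash Y+(\neg c\vee\neg d)$, and an exchange recovers $\neg c$.

If the hard clause is longer, let $Y=\neg c\vee d$. Extraction and Lemma 3.1(ii) give $\neg c\vdash Y+(\neg c\vee\neg d)$, and a merge recovers $\neg c$.

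The second and the third sum differ by an exchange. Finally $Y+(c\vee d)\vdash d$, trivially in the first case and by a merge in the second. So the third sum yields $d+\neg d$. □

As the primal graph is connected, a pair can be moved from any variable to any other.

### 3.2 Splitting

Fix a spanning tree of the primal graph. For each of its edges choose literals $c,d$ on the two ends that occur in a common hard clause. We call $c\vee d$ and $\neg c\vee\neg d$ the **links** of the edge. Notice that for each literal $a$ on one end of the edge, one of the links is $\neg a\vee b$, with $b$ on the other end.

Let $L$ be the sum of all the links, each with weight 2. By Lemma 3.3, $L$ can be derived from $4(|V|-1)$ pairs, together with a remainder from which, with $L$, the pairs can be recovered.

*Proposition 3.4 (Splitting)*
For each non-empty clause $C$ and each variable $y$ not in $C$,
$$C+L\;\vdash\;(C\vee y)+(C\vee\neg y)+L$$
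in $O(|V|^2)$ steps.

*Proof*
Assume first that $|C|\ge2$. Take a shortest path $v_0,\dots,v_r=y$ in the tree from a variable of $C$ to $y$. Then $v_1,\dots,v_r$ do not occur in $C$. Split $C$ on $v_1$ by Lemma 3.1(i), with a link as the catalyst. Given $C\vee v_j$ and $C\vee\neg v_j$, split both on $v_{j+1}$ in the same way, and merge the four clauses on $v_j$. This gives $C\vee v_{j+1}$ and $C\vee\neg v_{j+1}$. Notice that only one copy of a link is needed at a time.

Now let $C$ be a literal $a$. Take a link $\neg a\vee b$ and a third variable $t$. By the first case, split one copy of this link on $t$; the other copy remains available. Split $a$ into $a\vee b$ and $a\vee\neg b$ by Lemma 3.1(ii), with the catalyst $\neg a\vee b\vee t$. Restore the link by a merge. If $y$ is the variable of $b$, we are done. Otherwise split both clauses on $y$, by the first case, and merge on $b$. □

### 3.3 Borrowing

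A combination of split relations prescribes splits and merges, but there may be no order in which their premises are available. We therefore borrow all the premises in advance.

*Theorem 3.5 (Borrowing)*
Let $f,J$ be sums such that $\Box$ does not occur in $f$ and
$$f\equiv m\,\Box+J$$
by a combination of weight $\Gamma$. Let $P$ be a sum of $W\ge16|V|\Gamma$ pairs. Then
$$f+P\;\vdash\;(m+W)\,\Box.$$
The derivation can be constructed in polynomial time, both when all the numbers are written in binary and when they are written in unary.

*Proof*
Fix $z\in V$, and replace $\Box$ by $z+\neg z$ throughout the given identity. The relation $R(\Box,z)$ vanishes. For $y\ne z$ the relation $R(\Box,y)$ becomes
$$R(z,y)+R(\neg z,y)-R(y,z)-R(\neg y,z).$$
So we obtain $f-g=\sum_i\gamma_iR(C_i,y_i)$, where $g$ is a sum containing $m(z+\neg z)$, each $C_i$ is non-empty, and $\sum_i|\gamma_i|\le4\Gamma$.

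For $\gamma_i>0$ let $I_i=C_i$ and $O_i=(C_i\vee y_i)+(C_i\vee\neg y_i)$. For $\gamma_i<0$ swap the two definitions. Put $I=\sum_i|\gamma_i|I_i$ and $O=\sum_i|\gamma_i|O_i$. Then
$$f+O=g+I. \tag{3}$$

The derivation has five stages. Pairs are moved by Lemma 3.3 to wherever they are needed.

1. Derive $4\Gamma\cdot L$ from $16(|V|-1)\Gamma$ pairs. From now on a split of weight at most $4\Gamma$ can be performed, by Proposition 3.4.
2. Derive $I$ from at most $8\Gamma$ further pairs. A clause $l_1\vee\dots\vee l_k$ is obtained from the pair $l_1+\neg l_1$ by $k-1$ splits. The other clauses produced by these splits are kept aside.
3. Transform each $|\gamma_i|I_i$ into $|\gamma_i|O_i$, by a split or by a merge. We now have $f+O$, which by (3) is $g+I$.
4. Merge $I$ with the clauses kept aside. This restores the pairs used in stage 2.
5. Restore the pairs used in stage 1, by Lemma 3.3.

We are left with $W$ pairs and with $g$, which contains $m$ further pairs. Each pair merges to $\Box$. The number of steps is polynomial in $|V|$ and in the number of relations, and no step has weight above $W+m$. □

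## 4 The Strength of Dual-Rail Refutations

Section 4.1 characterizes $\mathrm{DR}_u$ and $\mathrm{DR}_b$. Section 4.2 provides a lemma for constructing Sherali–Adams identities. It is used in Section 4.3 to separate $\mathrm{DR}_1$ from $\mathrm{DR}_u$, and in Section 4.4 to compare $\mathrm{DR}_1$ with cutting planes.

Let $T_x$ denote the clause $p_x\vee n_x$, which is false exactly when $x$ is undefined. Extracting $\neg p_x\vee\neg n_x$ and exchanging it with $n_x$ gives
$$p_x+n_x\;\vdash\;(p_x+\neg p_x)+T_x. \tag{4}$$
So each unit of initial weight provides one pair and one copy of $T_x$.

### 4.1 Unary and Binary Weights

We begin with the known direction (Bonet and Levy 2020). We include a proof, as we need it for unary weights too.

*Proposition 4.1*
SA simulates $\mathrm{DR}_b$, and uSA simulates $\mathrm{DR}_u$.

*Proof*
By (1), the premises of a resolution step are equivalent to its conclusions, with $A\vee B$ replaced by $(x\vee A\vee B)+(\neg x\vee A\vee B)$. One more relation identifies these two clauses with $A\vee B$. So a dual-rail refutation gives
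$$\sum_xw_x(p_x+n_x)+h\;\equiv\;\Bigl(\sum_xw_x+1\Bigr)\Box+J,$$
where $h$ is the sum of the extracted clauses.

Substitute $x$ for $p_x$ and $\neg x$ for $n_x$, and replace tautologies by 0. A split relation becomes a split relation or 0. A hard clause becomes a clause of $F$ or 0. As $x+\neg x\equiv\Box$, we obtain an identity (2). Its coefficients are polynomially bounded by the number of steps, the number of variables and the weights of the refutation. □

Theorem 3.5 requires a connected primal graph. A *component* of $F$ is the set of its clauses over a connected component of the primal graph. The next lemma uses a known technique, the product of pseudo-expectations; see Section 5.

*Lemma 4.2*
From an SA (respectively uSA) refutation of $F$ one can compute in polynomial time an SA (respectively uSA) refutation of a component of $F$.

*Proof*
Let $F$ have $s$ variables and components $F_1,\dots,F_r$, and let (2) be the refutation. Write $C^j$ for the part of a clause $C$ on the variables of $F_j$.

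Let $\mathcal C_j$ contain $\Box$, and $C^j$ for each clause $C$ occurring in (2), also within a relation. Let $\mathcal R_j$ contain $R(C^j,x)$ for each $R(C,x)$ in (2) with $x$ a variable of $F_j$. For each of these clauses $C^j$, add to $\mathcal R_j$ the relations by which (1) splits it off from $\Box$, and add their clauses to $\mathcal C_j$. Now:

($*$) for each $C\in\mathcal C_j$, the difference $\Box-C$ is a sum of at most $s$ clauses of $\mathcal C_j$ and at most $s$ relations of $\mathcal R_j$.

Let $S$ be the sum of the absolute values of the coefficients in (2). Put $\varepsilon=0$ for SA and $\varepsilon=1/(4s^2S)$ for uSA. Call $e_j\colon\mathcal C_j\to\mathbb R$, extended linearly, a *solution* for $j$ if
$$e_j(\Box)=1,\qquad e_j(C)\ge-\varepsilon,\qquad e_j(D)\le\varepsilon,\qquad|e_j(R)|\le\varepsilon$$
for all $C\in\mathcal C_j$, $D\in F_j\cap\mathcal C_j$ and $R\in\mathcal R_j$. By ($*$), a solution satisfies $|e_j(C)|\le1+1/(2s)$. So a product of at most $s$ such values is less than 2 in absolute value.

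Assume that there is a solution for each $j$, and put $e(C)=\prod_je_j(C^j)$. For the terms of (2) we have $e(D)\le\varepsilon$, $e(E)\ge-2\varepsilon$ and $|e(R(C,x))|\le2\varepsilon$. Applying $e$ to (2) gives $m\le2\varepsilon S<1$, a contradiction.

So for some $j$ there is no solution. By Farkas' lemma there is an identity (2) for $F_j$, over $\mathcal C_j$ and $\mathcal R_j$, with $m=1$ and rational coefficients. The sum $S'$ of the absolute values of its other coefficients satisfies $\varepsilon S'<1$. Linear programming finds $j$ and this identity in polynomial time. For SA it remains to clear the denominators.

For uSA let $k$ be the number of terms of the identity. Multiply it by $3k+1$ and round the coefficients down. To keep the identity valid, add to its right-hand side an integer combination of clauses of $\mathcal C_j$; its coefficients have absolute values adding up to at most $3k$. Rewrite each negative occurrence $-C$ in this combination by ($*$), at the cost of one copy of $\Box$. At least one copy of $\Box$ remains, and all the coefficients are polynomial in $k,s,S$. □

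Now we can prove the main result.

*Theorem 4.3 (Equivalence)*
$\mathrm{DR}_b$ is polynomially equivalent to SA, and hence to circular resolution. $\mathrm{DR}_u$ is polynomially equivalent to uSA.

*Proof*
By Proposition 4.1 it remains to simulate a refutation (2). By Lemma 4.2 we may assume that it refutes a component $F'$ of $F$. For each variable $x$ outside $F'$ take $w_x=1$, and derive one $\Box$ by (4) and a merge.

If $F'$ has a single variable $x$, then $\neg p_x$ and $\neg n_x$ are hard clauses, and $p_x+n_x\vdash2\,\Box$. So let $F'$ have $s\ge2$ variables. The primal graph of $H(F')$ is then connected and has $2s\ge4$ vertices.

Let $\Gamma$ be the weight of the relations in (2). Give each variable of $F'$ the weight $w=32\Gamma+\sum_D\alpha_D$. By (4) we obtain $sw$ pairs, and $w\,T_x$ for each $x$.

Let $D^p$ be $D$ with each variable $x$ renamed to $p_x$. It is derived by extracting $D^{dr}$ and resolving it with $T_x$, for each positive literal $x$ of $D$. There are enough copies of each $T_x$ to derive $f=\sum_D\alpha_DD^p$.

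Renaming the variables in (2) gives $f\equiv m\,\Box+J$. As $sw\ge16\cdot2s\cdot\Gamma$, Theorem 3.5 yields $(m+sw)\,\Box$, and $m\ge1$. All the weights are polynomial in $s$ and the coefficients of (2). □

Göös et al. (2022, Theorem 1 and the discussion following it) proved that uSA does not simulate resolution. Since $\mathrm{DR}_b$ does (Bonet et al. 2018), we obtain:

*Corollary 4.4*
$\mathrm{DR}_u$ simulates neither resolution nor $\mathrm{DR}_b$.

### 4.2 Identities from Decision Trees

We consider decision trees in which no variable is queried twice on a path. A leaf *falsifies* a clause if its path makes all the literals of the clause false. It *decides* the clause if it falsifies it or makes one of its literals true.

*Lemma 4.5*
Let $f,g$ be sums, and consider a decision tree with $k$ leaves. Assume that each leaf decides all the clauses of $g$, and falsifies at least as much weight in $f$ as in $g$. Then $f\equiv g+J$ for a sum $J$, by a combination of weight at most $k(\|f\|+\|g\|)$.

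*Proof*
For a leaf $\lambda$, let $C_\lambda$ be the clause falsified by exactly the assignments that reach $\lambda$. Split a clause $C$ along the tree; at a node querying a variable of $C$, follow the branch that makes its literal false. With fewer than $k$ splits we get $C\equiv\sum_\lambda(C\vee C_\lambda)$, over the leaves that make no literal of $C$ true.

If $\lambda$ falsifies $C$ then $C\vee C_\lambda=C_\lambda$. For the clauses of $g$ there are no other terms. So each $C_\lambda$ has at least the same weight in the expansion of $f$ as in that of $g$. □

### 4.3 Unit Weights

In $\mathrm{DR}_1$ each clause $T_x$ is available only once. We construct a pigeonhole formula in which one undefined variable releases two pigeons, and show that this makes one copy insufficient for short refutations.

Let $N=2^t$. The *pigeons* are the words $u\in\{0,1\}^t$, grouped into $N/2$ *couples*. The *holes* are the $N-1$ non-zero words $v\in\{0,1\}^t$. The variables are the bits of $t$-bit words $f_u$ and $g_v$, and a *switch* $y_c$ for each couple $c$. Write $[f_u\ne v]$ for the clause that is false exactly when $f_u=v$, and similarly for $g_v$. The formula $G_N$ has the following clauses:

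- $[f_u\ne0]\vee y_c$ and $[f_u\ne0]\vee\neg y_c$, for each couple $c$ and each $u\in c$;
- $[f_u\ne v]\vee l$, for each pigeon $u$, each hole $v$, and each of the $t$ literals $l$ whose conjunction says $g_v=u$.

*Theorem 4.6 (Unit weights)*
$G_N$ has $\mathrm{DR}_u$ refutations of size polynomial in $N$. Each $\mathrm{DR}_1$ refutation of $G_N$ has size $2^{\Omega(N)}$.

*Proof*
For the upper bound we construct a uSA refutation and apply Theorem 4.3. Splitting gives $\Box\equiv\sum_v[f_u\ne v]$, where $v=0$ is included, and $\Box\equiv\sum_u[g_v\ne u]$. The clause $[f_u\ne0]$ is equivalent to the sum of its two axioms. For a hole $v$, let $h_{uv}$ be the sum of the $t$ axioms for $u$ and $v$. Lemma 4.5, for the tree querying $f_u$ and $g_v$, gives
$$[g_v\ne u]+h_{uv}\equiv[f_u\ne v]+J_{uv}.$$
Adding up, we get $(N-1)\,\Box+h\equiv N\,\Box+J$, where $h$ is a sum of axioms. All the coefficients are polynomial in $N$.

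For the lower bound, let $G_N$ have $s$ variables, and consider a $\mathrm{DR}_1$ refutation ending in a sum $(s+1)\,\Box+J$, where $J=\sum_C\beta_C\,C$. Take an assignment that satisfies the hard clauses and leaves $k$ variables of $G_N$ undefined. The initial sum has value $s+k$ under it, so $J$ has value $k-1$. We show that $J$ contains $2^{\Omega(N)}$ distinct clauses. We assume that $N$ is large.

For $k=1,2,3$ let $\mu_k$ be the uniform distribution on the following assignments.

- Exactly $k$ couples are *idle*. Their switches are undefined, and $f_u=0$ for their pigeons. All the other variables of $G_N$ are defined.
- The other pigeons, called *active*, are mapped injectively to holes by $u\mapsto f_u$, and $g_{f_u}=u$.
- The other switches, and the words $g_v$ of the $2k-1$ *empty* holes, are arbitrary.

These assignments satisfy the hard clauses. Let $\pi_k(C)$ be the probability that $C$ is false under $\mu_k$. A clause *mentions* a pigeon, hole or switch if it contains $p_x$ or $n_x$, with either sign, for a variable $x$ of that object. Put $d=\lfloor N/30\rfloor$. A clause is *narrow* if it mentions at most $d$ objects, and *wide* otherwise.

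**(i)** *Each wide clause has $\pi_2(C)\le(3/5)^{r-4}$, where $r=\lceil d/3\rceil$.*

Choose $r$ mentioned objects of the same kind, and one literal of $C$ for each. Condition on the sets of idle couples and of empty holes. At least $r-4$ of the chosen objects are active pigeons, occupied holes, or defined switches. Reveal their values one by one. A switch falsifies its literal with probability $1/2$. A word $f_u$ or $g_v$ is uniform among at least $N-4-r$ remaining values, and at most $N/2$ of them falsify its literal. So each conditional probability is at most $3/5$.

**(ii)** *Each narrow clause of $J$ has $\pi_3(C)\ge2.7\,\pi_2(C)$.*

Draw $\rho_2$ from $\mu_2$, and choose one of its $N/2-2$ active couples $c$ at random. Let $v,v'$ be the holes of its two pigeons. Make $c$ idle and choose $g_v,g_{v'}$ afresh, obtaining $\rho_3$.

The outcomes of this experiment are equally likely. They correspond one-to-one to the tuples consisting of $\rho_3$, an idle couple $c$, an ordered pair $v,v'$ of distinct empty holes, and the former value of $y_c$. So $\rho_3$ has distribution $\mu_3$. Given $\rho_3$, the couple $c$ is uniform among its 3 idle couples, and $v,v'$ is a uniform ordered pair of its 5 empty holes.

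Let $U$ be the event that $C$ mentions none of $v$, $v'$, $y_c$ and the pigeons of $c$. On $U$, the clause $C$ has the same value under $\rho_2$ and $\rho_3$. Each object belongs to at most one active couple of $\rho_2$. Hence, for each $\rho_2$, the conditional probability of $U$ is at least $1-d/(N/2-2)\ge0.9$.

Now let $\rho_3$ falsify $C$. Say that $C$ *touches* a couple if it mentions its switch or one of its pigeons. Assume that $C$ touches at most one idle couple and mentions at most one empty hole. Then we can activate two untouched idle couples and send their pigeons to four unmentioned empty holes. The result is in the support of $\mu_1$ and falsifies $C$. This is impossible, as $J$ has value 0 there.

So $C$ touches two idle couples or mentions two empty holes. Given $\rho_3$, the probability of $U$ is at most $1/3$ in the first case, and at most $(3\cdot2)/(5\cdot4)<1/3$ in the second. Therefore
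$$0.9\,\pi_2(C)\;\le\;\Pr[\,U\text{ and }C\text{ is false}\,]\;\le\;\pi_3(C)/3.$$

**(iii)** We have $\sum_C\beta_C\pi_2(C)=1$ and $\sum_C\beta_C\pi_3(C)=2$. By (ii), the narrow clauses contribute at most $2/2.7<3/4$ to the first sum. So the wide clauses contribute more than $1/4$. If $\pi_2(C)>0$ then $\beta_C\le1$, since $J$ has value 1 on the support of $\mu_2$. By (i) there are at least $\frac14(5/3)^{r-4}=2^{\Omega(N)}$ wide clauses in $J$. □

### 4.4 Comparison with Cutting Planes

The lower bound for cutting planes comes from a lifting theorem. A *triangle* in $X\times Y$ is a set $\{(a,y)\mid\varphi(a)<\psi(y)\}$, for real-valued functions $\varphi,\psi$. A *triangle-dag* for a search problem on $X\times Y$ is a rooted dag of out-degree at most 2 whose nodes are labelled by triangles, such that:

- the root is labelled by $X\times Y$;
- the label of an inner node is covered by the labels of its children;
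- the inputs in the label of a leaf have a common solution.

*Theorem 4.7* (Garg et al. 2020)
There is a constant $\Delta$ with the following property. Let $P$ be an unsatisfiable CNF formula with variables $x_1,\dots,x_\nu$ whose resolution refutations require width $w$, and let $q=\nu^\Delta$. Consider the problem of finding, given $(j_1,\dots,j_\nu)\in\{1,\dots,q\}^\nu$ and $y\in\{0,1\}^{\nu\times q}$, a clause of $P$ falsified by the assignment $x_i=y_{i,j_i}$. Each triangle-dag for this problem has $\nu^{\Omega(w)}$ nodes.

Take the $2\ell\times2\ell$ chessboard with two opposite corners removed, viewed as a bipartite graph of degree at most 4. Its edges are the positions of a domino, and its colour classes $U_1,U_2$ satisfy $|U_1|=|U_2|+2$. The formula $P_\ell$ has a variable $x_e$ for each of the $\nu=O(\ell^2)$ edges. Its clauses are $\bigvee_{e\ni u}x_e$ for $u\in U_1$, and $\neg x_e\vee\neg x_{e'}$ for distinct edges $e,e'$ meeting in a vertex of $U_2$.

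This is a subset of the mutilated chessboard formula, which requires resolution size $2^{\ell^{\Omega(1)}}$ (Dantchev and Riis 2001; Alekhnovich 2004). There are at most $(2\nu+1)^w$ clauses of width at most $w$, so $P_\ell$ requires width $\ell^{\Omega(1)}$.

Let $q=\nu^\Delta$. The formula $Q^0_\ell$ has variables $a_{e,j}$ and $y_{e,j}$, for each edge $e$ and $j\le q$. It has two kinds of clauses:

- a *pointer clause* $\bigvee_ja_{e,j}$ for each edge $e$;
- for each clause of $P_\ell$, and each choice of an index $j_e$ for each of its edges, a *lifted clause*, obtained by replacing each $x_e$ by $y_{e,j_e}$ and adding the literals $\neg a_{e,j_e}$.

*Theorem 4.8 (Cutting planes)*
There are formulae $Q_\ell$ with $\mathrm{DR}_1$ refutations of size polynomial in $\ell$, whose cutting planes refutations have length $2^{\ell^{\Omega(1)}}$.

*Proof*
We first construct an identity for $H(Q^0_\ell)$ in which each $T_z$ has weight 1. Put
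$$X_e=\sum_{j=1}^q\bigl(p_{a_{e,1}}\vee\dots\vee p_{a_{e,j-1}}\vee\neg p_{a_{e,j}}\vee\neg p_{y_{e,j}}\bigr).$$
The *tree of $e$* queries $p_{a_{e,1}},p_{a_{e,2}},\dots$ until it finds the value 1, at an index $j_e$, and then queries $p_{y_{e,j_e}}$. It has $2q+1$ leaves and decides all the clauses of $X_e$. The value of $X_e$ is 1 if $j_e$ exists and $p_{y_{e,j_e}}=1$, and is 0 otherwise.

For $v\in U_2$, let $h_v$ be the sum of the hard clauses that come from the lifted clauses for $v$. Run the trees of the edges at $v$ one after another. If two of the $X_e$ have value 1, the leaf falsifies a clause of $h_v$. So by Lemma 4.5
$$\Box+3h_v\;\equiv\;\sum_{e\ni v}X_e+J_v. \tag{5}$$

For $u\in U_1$, let $Z_u$ be the set of the variables $a_{e,j},y_{e,j}$ with $e\ni u$. Let $h_u$ be the sum of the hard clauses that come from the lifted clauses for $u$ and from the pointer clauses of its edges. Run the trees of the edges at $u$. If all the $X_e$ have value 0, continue as follows.

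- If $j_e$ does not exist for some $e$, take the first such $e$ and query $n_{a_{e,1}},n_{a_{e,2}},\dots$ until the value 0 is found. The leaf falsifies some $T_z$ with $z\in Z_u$, or the encoding of the pointer clause of $e$.
- Otherwise query $n_{y_{e,j_e}}$ for each $e\ni u$. The leaf falsifies some $T_z$ with $z\in Z_u$, or the encoding of the lifted clause for $u$ and the indices $j_e$.

This tree has polynomially many leaves. By Lemma 4.5
$$\sum_{e\ni u}X_e+\sum_{z\in Z_u}T_z+h_u\;\equiv\;\Box+J_u. \tag{6}$$

The sets $Z_u$ partition the variables of $Q^0_\ell$. Adding all the identities (5) and (6), we obtain
$$\sum_zT_z+h\;\equiv\;2\,\Box+J, \tag{7}$$
where $h$ is a sum of hard clauses. Both $\|h\|$ and the weight $\Gamma$ of the combination are polynomial in $\ell$.

Let $V$ be the set of variables of $H(Q^0_\ell)$; its primal graph is connected. Fix a variable $z_0$ of $Q^0_\ell$. The formula $Q_\ell$ is $Q^0_\ell$ with the additional clauses $d_i\vee z_0$, for $16|V|\Gamma$ new variables $d_i$. They serve only to supply pairs.

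Let $Q_\ell$ have $s$ variables. From the initial sum with unit weights, (4) gives $s$ pairs and each $T_z$ once. By Lemma 3.3 the pairs on $p_{d_i}$ can be moved to $n_{d_i}$, and then to $n_{z_0}\in V$. Extract $h$, and apply Theorem 3.5 to (7) with $K=H(Q^0_\ell)$. We obtain $(s+2)\,\Box$, by a derivation of polynomial size.

Now consider a cutting planes refutation of $Q_\ell$. Given $(j_e)_e$ and $y$, set all $d_i=1$, and set $a_{e,j}=1$ iff $j=j_e$. The inputs violating a given linear inequality form a triangle. The final line is violated by all inputs. An input violating a derived line violates one of its at most two premises. Among the axioms only the lifted clauses can be violated, and the inputs violating one of them all falsify the same clause of $P_\ell$. So the refutation is a triangle-dag for the problem of Theorem 4.7, and its length is $2^{\ell^{\Omega(1)}}$. □

Hence cutting planes simulates none of the three dual-rail systems. Together with the result of Bonet et al. (2018), this shows that $\mathrm{DR}_1$ and cutting planes are incomparable.

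## 5 Related work

The dual-rail representation of three-valued assignments comes from circuit simulation (Bryant et al. 1987). Its combination with MaxSAT solving was introduced by Ignatiev et al. (2017). Bonet et al. (2021) also study dual-rail systems based on core-guided and hitting set algorithms. Our results concern only the systems based on MaxSAT resolution.

The closest works are (Bonet and Levy 2020) and (Larrosa and Rollon 2020). They extend MaxSAT resolution by a split rule and by a rule that introduces a clause with a positive and a negative weight. Both papers relate the extended system to the dual-rail encoding, and the first one proves it equivalent to circular resolution. The idea of borrowing the premises of a circular proof and returning them later, used in Theorem 3.5, is taken from this line of work. What we add is that on the dual-rail encoding neither extra rule is needed.

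Filmus et al. (2023) introduced the system SubCubeSums and asked how it relates to dual-rail MaxSAT. With their algebraic size measure, SubCubeSums is a restriction of uSA. So by Theorem 4.3 it is simulated by $\mathrm{DR}_u$. The lower bound of Theorem 4.6 resembles theirs in using the exact preservation of values. Its comparison of instances with few and with more witnesses is in the spirit of Razborov's (1992) argument for set disjointness.

Lemma 4.2 is a form of the feasible disjunction property. For this property of algebraic and semi-algebraic systems see (Hakoniemi 2020) and (Hubáček et al. 2024). We gave a proof because we need to treat many components at once.

Göös et al. (2019) used the lifting theorem of Garg et al. (2020) to separate Nullstellensatz from cutting planes. The lower bound of Theorem 4.8 follows their approach. The new part is the upper bound, in which each $T_z$ may be used only once.

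## 6 Conclusions

We showed that dual-rail MaxSAT resolution with binary or unary weights is Sherali–Adams with binary or unary coefficients. Thus upper and lower bounds on the size of Sherali–Adams refutations transfer to the dual-rail systems, and conversely. The three versions form a strict hierarchy, and cutting planes simulates none of them.

Formula (4) explains the role of the initial weights. They provide pairs, which make it possible to split and borrow clauses, and they provide the clauses $T_x$. The first resource can also be supplied by padding the formula, as in Theorem 4.8. The second is restricted in an essential way when the weights are 1, as Theorem 4.6 shows. We do not know an exact characterization of $\mathrm{DR}_1$, nor whether the padding in Theorem 4.8 can be avoided.
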